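\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\av}{{\mathbb E}}
\newcommand{\Ex}{{\bf E}}
\newcommand{\sd}{\,\triangle\,}

\title{Simultaneous Translation Invariance of Sets Having the Fewest
Arithmetic Progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $S\subseteq\Z/q\Z$ have the fewest $3$-term arithmetic progressions
among sets of density at least $\rho$. Under a conjecture on gaps between
primes, Croot showed that for certain small $\rho$ and infinitely many primes
$q$, there is a $b\neq0$ such that each translate $S+jb$, $0\le j\le q^d$,
contains all but $O(|S|/|\log\rho|)$ elements of $S$. We prove
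unconditionally, for intervals of densities arbitrarily close to $0$ and for
all large primes, that the same bound holds for all the translates at once:
$$
\Big|\bigcap_{|j|\le q^d}(S+jb)\Big|\ \ge\
|S|\left(1-O\left(\frac1{|\log\rho|}\right)\right).
$$
For almost every $\rho\in(0,1)$ this intersection is a positive proportion of
$S$. Thus $S$ contains a progression of length $q^{d(\rho)}$, where the
previous bound was $(\log q)^{1/4+o(1)}$. A key step is to show that the
limiting minimal count is a semiconcave function of the density.

On the way we prove Croot's conjecture on single translates for every density
and every large modulus, with an arbitrarily small error. We also show that for
every $k$, a set with nearly the fewest $k$-term progressions is close to a
union of progressions of length at least $q^d$.
\end{abstract}

\section{Introduction}

The density of a set $S\subseteq\Z/q\Z$ is $|S|/q$. We count the $3$-term
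arithmetic progressions in $S$, trivial ones included, by
$$
\mu_q(S)\ =\ \frac{\#\{(x,y)\ :\ x,\ x+y,\ x+2y\in S\}}{q^2},
$$
and for $0<\rho\le1$ we put
$$
r_q(\rho)\ =\ \min_{|S|\ge\rho q}\mu_q(S),\qquad
v(\rho)\ =\ \inf_{q\ge1}r_q(\rho).
$$
P. Varnavides \cite{varnavides} deduced from the theorem of K. F. Roth
\cite{roth} that $v(\rho)>0$. Z. Kelley and R. Meka \cite{km} proved the
following much stronger bound. (They count progressions in $\{1,\dots,q\}$, and
these remain progressions modulo $q$.)

\begin{theorem}\label{km_theorem} {\bf (Z. Kelley and R. Meka)}
There is an absolute constant $C$ such that
$v(\rho)\ge\exp(-C\log^{12}(2/\rho))$ for $0<\rho\le1$.
\end{theorem}

The exponent has since been lowered; see \cite{bs,raghavan}. The construction
of F. A. Behrend \cite{behrend} shows that it cannot be lowered below $2$.

Following E. Croot \cite{croot}, we call $S$ a {\it critical set} for the
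density $\rho$ if $|S|\ge\rho q$ and $\mu_q(S)=r_q(\rho)$. Such a set has
exactly $\lceil\rho q\rceil$ elements, since deleting an element destroys at
least a trivial progression. Croot predicted that critical sets are nearly
invariant under a long progression of translations.

\begin{conjecture}\label{croot_conjecture} {\bf (E. Croot)}
There is a function $n(\rho)$, tending to $0$ with $\rho$, with the following
property. For each $0<\rho<1$ there is a $d>0$ such that, when $q$ is large,
every critical set $S$ for the density $\rho$ admits a $b\neq0$ with
$$
|S\cap(S+jb)|\ >\ (1-n(\rho))|S|\qquad(0\le j<q^d).
$$
\end{conjecture}

The main theorem of \cite{croot} gives this inequality with
$n(\rho)=O(1/|\log\rho|)$, for a sequence of densities tending to $0$ and for
infinitely many primes $q$. It assumes that $[x,x+x^\theta]$ contains a prime
for every $\theta>0$ and all large $x$.

Several results have followed. Croot \cite{croot_long} proved that a critical
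set modulo a prime contains a progression of length $(\log q)^{1/4+o(1)}$, and
in \cite{croot_ff} he proved a structure theorem in ${\mathbb F}_p^n$. B. Green
and O. Sisask \cite{gs} determined the critical sets for $\rho$ close to $1$.
The work closest to ours is Croot's paper \cite{croot_critical}, on minimizers
among functions $\Z/q\Z\to[0,1]$ with $q$ prime. He shows that such a function is
close to the indicator function of a set, and that it changes by
$O((\log\log q)^{-2/3})$ in mean when averaged over a certain Bohr set, whose
rank may grow with $q$. Here the Bohr set with frequencies
$\Gamma\subseteq\Z/q\Z$ and radius $\eta$ is
$$
B(\Gamma,\eta)\ =\ \{t\ :\ \|at/q\|\le\eta\ \text{ for all }a\in\Gamma\},
$$
its rank is $|\Gamma|$, and $\|\cdot\|$ is the distance to the nearest integer.

Our starting point is the following theorem. It gives Conjecture
\ref{croot_conjecture} with any positive function $n(\rho)$.

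\begin{theorem}\label{single_theorem}
Let $0<\rho,\epsilon\le1$, and put $\eta=v(\epsilon\rho)/1000$ and
$d=\eta^2/10$. Let $q\ge\exp(\eta^{-3})$ be any integer, and suppose that
$S\subseteq\Z/q\Z$ satisfies $|S|\ge\rho q$ and $\mu_q(S)\le r_q(\rho)+\eta$.
Then there is a set $\Gamma$ with $|\Gamma|\le2\eta^{-2}$ such that
$$
|S\sd(S+t)|\ \le\ \epsilon|S|\qquad\text{for every }t\in B(\Gamma,\eta).
$$
Moreover, $B(\Gamma,\eta)$ contains a progression $\{jb:|j|\le q^d\}$ with
distinct terms.
\end{theorem}

The proof is a streamlined form of the argument in \cite{croot_critical}.
Although Conjecture \ref{croot_conjecture} is not stated there, its case of
prime $q$ can be extracted from that argument by holding the parameters fixed.
The idea behind Theorem \ref{single_theorem} is therefore Croot's.

Theorem \ref{single_theorem}, like the results of \cite{croot,croot_critical},
describes $S$ only up to a small proportion of its elements, and the elements
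lost may be different for each translate. No statement of that kind can place a
long progression inside $S$. To see this, take a critical set for the density
$\rho+2/\log q$, with $q$ prime, and delete each element independently with
probability $1/\log q$. With high probability, what remains has density at least
$\rho$, has $\mu_q\le r_q(\rho)+o(1)$, and contains no progression of length
$\log^3q$.

Our main theorem says that in a true critical set a single exceptional set serves
for all the translates. Croot \cite{croot_limit} proved that the limit
$$
r(\rho)\ =\ \lim_{q\to\infty,\ q\ {\rm prime}}r_q(\rho)
$$
exists. We will show that $r(\rho)-16\rho^2$ is concave on $(0,1)$. In
particular $r$ has a right derivative $r'_+$, and we may define its local
exponent of growth,
$$
\kappa(\rho)\ =\ \frac{\rho\,r'_+(\rho)}{r(\rho)}.
$$

\begin{theorem}\label{main_theorem}
Let $0<\rho,\epsilon<1$. There are numbers
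$\eta,d\ge\exp(-O(\log^{144}(2/\epsilon\rho)))$, depending only on $\rho$ and
$\epsilon$, such that the following holds for every sufficiently large prime
$q$. If $S\subseteq\Z/q\Z$ is a critical set for the density $\rho$, then there
is a Bohr set $B$, of radius $\eta$ and rank at most $2\eta^{-2}$, which contains
a progression $\{jb:|j|\le q^d\}$ with distinct terms and satisfies
\begin{equation}\label{main_inequality}
\Big|\bigcap_{t\in B}(S+t)\Big|\ \ge\
\left(1-\frac3{\kappa(\rho)}-\epsilon\right)|S|.
\end{equation}
\end{theorem}

We will see that $\kappa(\rho)>3$ almost everywhere, and that
$\kappa(\rho)\gg|\log\rho|$ on intervals arbitrarily close to $0$. This gives two
corollaries. The first strengthens the main theorem of \cite{croot} in three
ways: it is unconditional, it holds for all large primes, and it bounds the
intersection of all the translates.

\begin{corollary}\label{small_corollary}
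For every $0<\rho_0\le1/2$, the interval $(\rho_0^2,\rho_0)$ has a subinterval of
positive length whose members $\rho_1$ have the following property. There is a
$d>0$ such that, for all large primes $q$, every critical set $S$ for the density
$\rho_1$ admits a $b\neq0$ with
$$
\Big|\bigcap_{|j|\le q^d}(S+jb)\Big|\ \ge\
|S|\left(1-O\left(\frac1{|\log\rho_1|}\right)\right).
$$
The implied constant is absolute.
\end{corollary}

The second replaces the length $(\log q)^{1/4+o(1)}$ in \cite{croot_long} by a
power of $q$, outside a null set of densities.

\begin{corollary}\label{long_corollary}
For almost every $\rho\in(0,1)$ there are $c,d>0$ such that the following holds
for all large primes $q$. Every critical set $S$ for the density $\rho$ contains
a sumset $A+B$, where $|A|\ge cq$ and $B$ is a Bohr set of radius at least $c$
and rank at most $1/c$. Also, $S$ contains an arithmetic progression of length at
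least $q^d$.
\end{corollary}

We have not been able to remove the term $3/\kappa(\rho)$ from
(\ref{main_inequality}), nor to show that the null set in Corollary
\ref{long_corollary} is empty.

Our last theorem concerns longer progressions. Define $\mu_{k,q}$ and $r_{k,q}$
in the same way as $\mu_q$ and $r_q$, using the progressions
$x,x+y,\dots,x+(k-1)y$. In the conclusion the common difference may vary from
one part to another.

\begin{theorem}\label{k_theorem}
For every $k\ge3$ and $0<\epsilon<1$ there are $\eta,d>0$ such that the following
holds for all large primes $q$ and all $0<\rho\le1$. If $|S|\ge\rho q$ and
$\mu_{k,q}(S)\le r_{k,q}(\rho)+\eta$, then $\Z/q\Z$ can be partitioned into
arithmetic progressions of length at least $q^d$ in such a way that
$|S\sd S'|\le\epsilon q$ for some union $S'$ of parts.
\end{theorem}

Here is an outline of the proof of Theorem \ref{main_theorem}. Let $F(x)$ be the
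normalized number of progressions through $x$ whose other two terms lie in $S$.
Exchanging two points shows that there is a threshold $\lambda$ with
$F\le\lambda$ on $S$ and $F\ge\lambda-O(1/q)$ off $S$. For a general set, $F$ is
almost periodic only on average. For a critical set, Theorem
\ref{single_theorem} makes it almost periodic {\it uniformly}. So if $F(x)$ is
noticeably smaller than $\lambda$, then every point of $x+B$ lies below the
threshold and must belong to $S$.

It remains to show that many points are of this kind. The mean of $F$ on $S$ is
about $3r(\rho)/\rho$, so we need a lower bound for $\lambda$. Since $q$ is
prime, we can translate $S$ in small steps until it has moved by any prescribed
small amount. The newly covered points have $F$ close to $\lambda$, and adding
them to $S$ shows that $\lambda\ge r'_+(\rho)-o(1)$. The same argument gives the
concavity statement. Finally, the inequality $r(\rho\sigma)\le r(\rho)r(\sigma)$
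bounds $\kappa$ from below. For small $\sigma$ we combine it with Behrend's
construction, which plays the same part as in \cite{croot}. For $\sigma$ near $1$
we combine it with the fact that a concave function is twice differentiable
almost everywhere.

Sections \ref{main_section}, \ref{single_section} and \ref{k_section} deduce the
three theorems from three propositions, which are proved in sections
\ref{slope_section}, \ref{kappa_section} and \ref{gain_section}. The lemmas are
stated where they are first needed and proved in section \ref{lemma_section}.

\section{Proof of Theorem \ref{main_theorem}}\label{main_section}

Throughout the paper $G=\Z/q\Z$ and $e(z)=\exp(2\pi iz)$. The symbol $\av$
denotes an average over $G$, and $\Ex$ denotes the expectation of a random
variable. For $f:G\to{\mathbb R}$ let
$$
\Lambda_k(f)\ =\ \av_{x,y}\prod_{i=0}^{k-1}f(x+iy),
$$
so that $\mu_{k,q}(S)=\Lambda_k(1_S)$. For a non-empty set $S$ with indicator
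function $f$, define
$$
F(x)\ =\ \av_y\big[f(x+y)f(x+2y)+f(x-y)f(x+y)+f(x-2y)f(x-y)\big]
$$
and $\lambda(S)=\max_{x\in S}F(x)$. Then $0\le F\le3$ and
\begin{equation}\label{F_sum}
\sum_{x\in S}F(x)\ =\ 3q\,\mu_q(S).
\end{equation}
The next lemma collects the properties of $F$ that we need. A version of part (c)
for $[0,1]$-valued minimizers appears in \cite{croot_critical}.

\begin{lemma}\label{F_lemma}
Let $q$ be an odd prime.

{\rm(a)} For every $g:G\to[-1,1]$,
$$
|\Lambda_3(1_S+g)-\mu_q(S)-\av(Fg)|\ \le\ 4(\av|g|)^2.
$$

{\rm(b)} For all $x,t\in G$ we have $|F(x+t)-F(x)|\le6|S\sd(S+t)|/q$.

{\rm(c)} If $S$ is critical, then $F(z)\ge\lambda(S)-16/q$ for every $z\notin S$.
\end{lemma}

The following proposition identifies the threshold. It is proved in section
\ref{slope_section}.

\begin{proposition}\label{slope_prop}
The function $r$ is Lipschitz on $(0,1]$, and $r(\rho)-16\rho^2$ is concave on
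$(0,1)$. For fixed $0<\rho<1$, as $q\to\infty$ through the primes,
$$
r'_+(\rho)-o(1)\ \le\ \lambda(S)\ \le\ r'_-(\rho)+o(1)
$$
uniformly over the critical sets $S$ for the density $\rho$.
\end{proposition}

We also need lower bounds for $\kappa$, which are proved in section
\ref{kappa_section}.

\begin{proposition}\label{kappa_prop}
{\rm(a)} We have $\kappa(\rho)\ge3$ for every $\rho\in(0,1)$, and
$\kappa(\rho)>3$ for almost every $\rho$.

{\rm(b)} There is an absolute constant $c>0$ such that, for all $0<\rho_0\le1$
and $0<\sigma\le1/2$, we have $\kappa>c|\log\sigma|$ on a subinterval of
$(\sigma\rho_0,\rho_0)$ of positive length.
\end{proposition}

Now let $S$ be critical for the density $\rho$, and write $\lambda=\lambda(S)$
and $\theta=\epsilon/4$. By (\ref{F_sum}) we have $\lambda\ge3v(\rho)$. Apply
Theorem \ref{single_theorem} with $\theta v(\rho)/4$ in place of $\epsilon$, and
let $\eta$, $d$ and $B=B(\Gamma,\eta)$ be as given there. Two applications of
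Theorem \ref{km_theorem} give the stated lower bound for $\eta$ and $d$. By Lemma
\ref{F_lemma}(b),
$$
|F(x+t)-F(x)|\ \le\ \frac{3\theta v(\rho)}2\ \le\ \frac{\theta\lambda}2
\qquad(x\in G,\ t\in B).
$$
Put
$$
A\ =\ \{x\in S\ :\ F(x)\le(1-\theta)\lambda\}.
$$
If $x\in A$, $t\in B$ and $q$ is large, then
$$
F(x+t)\ \le\ \lambda-\frac{\theta\lambda}2\ <\ \lambda-\frac{16}q,
$$
so $x+t\in S$ by Lemma \ref{F_lemma}(c). Thus $A+B\subseteq S$. Since $B=-B$, the
set $A$ lies in $S+t$ for every $t\in B$.

To bound $|A|$ from below we use (\ref{F_sum}), then $|S|\ge\rho q$, and then
Proposition \ref{slope_prop}, noting that $r'_+(\rho)>0$ by Proposition
\ref{kappa_prop}(a). We obtain
$$
\frac{|S\setminus A|}{|S|}\ \le\ \frac{3r_q(\rho)}{(1-\theta)\lambda\rho}
\ \le\ \frac3{(1-\theta)\kappa(\rho)}+o(1)
\ \le\ \frac3{\kappa(\rho)}+2\theta+o(1),
$$
where the last step uses $\kappa(\rho)\ge3$. As $2\theta=\epsilon/2$, this proves
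the theorem.
\bigskip

For Corollary \ref{small_corollary}, apply Proposition \ref{kappa_prop}(b) with
$\sigma=\rho_0$. Every $\rho_1$ in the resulting interval has
$\kappa(\rho_1)>c|\log\rho_1|/2$, and we apply the theorem with
$\epsilon=\rho_1$. For Corollary \ref{long_corollary}, take any $\rho$ with
$\kappa(\rho)>3$ and put $\epsilon=(1-3/\kappa(\rho))/2$. The set $A$ above then
has at least $\epsilon\rho q$ elements, and $A+B\subseteq S$.

\section{Proof of Theorem \ref{single_theorem}}\label{single_section}

The following proposition says that a function with nearly the fewest
progressions is nearly $\{0,1\}$-valued. For $k=3$ it is a variant of
\cite[Proposition 1]{croot_critical}. It is proved in section
\ref{gain_section}.

\begin{proposition}\label{gain_prop}
For each $k\ge3$ there is a constant $0<c_k<1$, with $c_3=1/27$, such that the
following holds. Let $q$ be any positive integer if $k=3$, and a sufficiently
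large prime if $k\ge4$. If $g:G\to[0,1]$ satisfies $\av g\ge\rho$, and
$w=\min(g,1-g)$, then
$$
c_k\Lambda_k(w)\ \le\ \Lambda_k(g)-r_{k,q}(\rho)+3k^2q^{-1/2}.
$$
\end{proposition}

Let $f=1_S$ and $\hat f(a)=\av_xf(x)e(-ax/q)$, so that
$$
\Lambda_3(f)\ =\ \sum_{a\in G}\hat f(a)^2\hat f(-2a),\qquad
\sum_{a\in G}|\hat f(a)|^2\ \le\ 1.
$$
Put $\Gamma=\{a:|\hat f(-2a)|>\eta\}$. The map $a\mapsto-2a$ is at most
two-to-one, so $|\Gamma|\le2\eta^{-2}$.

Fix $t\in B(\Gamma,\eta)$ and let $g=(1_S+1_{S+t})/2$. Then
$\hat g(a)=\hat f(a)(1+e(-at/q))/2$. Writing $s_a=\sin^2(\pi at/q)$, we find
$$
\hat g(a)^2\hat g(-2a)\ =\ (1-s_a)(1-2s_a)\,\hat f(a)^2\hat f(-2a).
$$
The number $1-(1-s_a)(1-2s_a)=3s_a-2s_a^2$ always lies in $[0,9/8]$. For
$a\in\Gamma$ it is at most $3\pi^2\eta^2\le2\eta$, because $\eta\le10^{-3}$.
Hence
$$
|\Lambda_3(g)-\Lambda_3(f)|\ \le\
\sum_a|\hat f(a)|^2\,|\hat f(-2a)|\,(3s_a-2s_a^2)\ \le\ 2\eta.
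$$
For this $g$, the function $w=\min(g,1-g)$ is half the indicator function of
$S\sd(S+t)$. Since $27q^{-1/2}\le\eta$, Proposition \ref{gain_prop} gives
$$
\mu_q(S\sd(S+t))\ =\ 8\Lambda_3(w)\ \le\ 8\cdot27\cdot4\eta\ <\
v(\epsilon\rho)\ \le\ r_q(\epsilon\rho).
$$
Therefore $|S\sd(S+t)|<\epsilon\rho q\le\epsilon|S|$.

It remains to find $b$. The hypothesis on $q$ gives
$q^d\ge\exp(1/(10\eta))\ge1/\eta$, so $Q=\lceil q^{2d}\rceil$ is at most
$q^{3d}$. Cut $({\mathbb R}/\Z)^\Gamma$ into $Q^{|\Gamma|}\le q^{3/5}$ boxes of
side $1/Q$. Some box contains $(ax/q)_{a\in\Gamma}$ for at least $q^{2/5}$
elements $x\in G$. Subtracting one of these from all of them, we get at least
$q^{2/5}$ elements $b$ with $\|ab/q\|\le q^{-2d}$ for all $a\in\Gamma$. At most
$q^{1/5}$ elements of the cyclic group $G$ have order at most $q^{1/10}$, so one
such $b$ has order greater than $q^{1/10}>2q^d$. Its multiples $jb$ with
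$|j|\le q^d$ are distinct, and they satisfy $\|ajb/q\|\le q^{-d}\le\eta$ for all
$a\in\Gamma$. This proves the theorem.

\section{Proof of Theorem \ref{k_theorem}}\label{k_section}

Identify $G$ with $\{1,\dots,q\}$. For a partition ${\cal P}$ of $G$, let
$f_{\cal P}$ be the function whose value on each part is the mean of $f$ on that
part. The following lemma takes the place of the Fourier analysis in the last
section.

\begin{lemma}\label{partition_lemma}
For $k\ge3$ and $\eta>0$ there is a $d>0$ such that the following holds for all
large primes $q$. For every $f:G\to[0,1]$ there is a partition ${\cal P}$ of $G$
into arithmetic progressions of length at least $q^d$ with
$|\Lambda_k(f)-\Lambda_k(f_{\cal P})|\le\eta$.
\end{lemma}

By Szemer\'edi's theorem \cite{szemeredi} and the averaging argument of
\cite{varnavides}, there is a $\beta=\beta(k,\epsilon)>0$ such that
$\mu_{k,q}(T)\ge\beta$ whenever $|T|\ge\epsilon q/2$. Put
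$\eta=c_k(\epsilon/2)^k\beta/4$. Apply the lemma to $f=1_S$, and let
$g=f_{\cal P}$ and $w=\min(g,1-g)$. Then $\av g\ge\rho$ and
$\Lambda_k(g)\le r_{k,q}(\rho)+2\eta$. For large $q$, Proposition
\ref{gain_prop} gives $c_k\Lambda_k(w)\le3\eta$.

If $\av w>\epsilon$, then $w\ge\epsilon/2$ on a set of density at least
$\epsilon/2$. This would give
$c_k\Lambda_k(w)\ge c_k(\epsilon/2)^k\beta=4\eta$, a contradiction. So
$\av w\le\epsilon$. Let $S'$ be the union of the parts on which $g>1/2$. Then
$$
|S\sd S'|\ =\ \sum_{P\in{\cal P}}\min(|P\cap S|,|P\setminus S|)\ =\ q\,\av w
\ \le\ \epsilon q,
$$
as required.

\section{Proof of Proposition \ref{slope_prop}}\label{slope_section}

Adding one element to a set raises $\mu_q$ by at most $3/q$. Hence
$0\le r(\rho')-r(\rho)\le3(\rho'-\rho)$ for $\rho\le\rho'$, and $r$ is Lipschitz.

Fix $0<\rho<1$. Take any sequence of primes $q\to\infty$, with critical sets $S$
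for the density $\rho$, along which $\lambda=\lambda(S)$ tends to a limit
$\lambda^*$. Such sequences exist because $0\le\lambda\le3$. We will show that
\begin{equation}\label{support}
r(\rho\pm h)\ \le\ r(\rho)\pm\lambda^*h+16h^2
\qquad\text{for }0<h<\rho(1-\rho).
\end{equation}

Fix such an $h$, and let
$$
D(t)\ =\ \frac{|(S+t)\setminus S|}q\ =\ \frac{|S\setminus(S+t)|}q\ =\
\frac{|S\sd(S+t)|}{2q}.
$$
Then $D(0)=0$ and $D(t+t')\le D(t)+D(t')$. The mean of $D$ over $G$ is
$\rho(1-\rho)+o(1)$, which exceeds $h$ for large $q$. Theorem
\ref{single_theorem} applies with every fixed $\epsilon>0$, so there is a
$b\neq0$ with $D(b)=o(1)$. As $q$ is prime, the multiples of $b$ exhaust $G$. So
there is a least $j\ge1$ with $D(jb)\ge h$, and for $t=jb$ we have
$$
h\ \le\ D(t)\ \le\ D((j-1)b)+D(b)\ \le\ h+o(1).
$$

If $x\in(S+t)\setminus S$ then $x-t\in S$, so Lemma \ref{F_lemma}(b) gives
$$
F(x)\ \le\ \lambda+12D(t)\ \le\ \lambda^*+12h+o(1).
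$$
Add $\lceil hq\rceil$ of these elements to $S$. The new set has density at least
$\rho+h$, so by Lemma \ref{F_lemma}(a),
$$
r_q(\rho+h)\ \le\ r_q(\rho)+h(\lambda^*+12h)+4h^2+o(1).
$$
If instead $x\in S\setminus(S+t)$ then $x-t\notin S$, and parts (b) and (c) of
the lemma give $F(x)\ge\lambda^*-12h-o(1)$. Removing $\lfloor hq\rfloor$ of these
elements from $S$ gives
$$
r_q(\rho-h)\ \le\ r_q(\rho)-h(\lambda^*-12h)+4h^2+o(1).
$$
Letting $q\to\infty$ proves (\ref{support}).

Put $R(\rho)=r(\rho)-16\rho^2$. By (\ref{support}), for each $\rho\in(0,1)$ there
is a number $s$ with $R(\rho+h)\le R(\rho)+sh$ for all small $h$ of either sign.
Suppose that $R$ is not concave. Then there is an affine function $\ell$ such
that $R-\ell$ vanishes at the ends of some closed subinterval of $(0,1)$ and has
a negative minimum on it. Let $\rho$ be the leftmost point where this minimum is
attained. For some $s'$ and all small $h$ we have
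$$
0\ \le\ (R-\ell)(\rho+h)-(R-\ell)(\rho)\ \le\ s'h.
$$
This forces $s'=0$, so $R-\ell$ is constant near $\rho$, contrary to the choice
of $\rho$. Thus $R$ is concave.

The one-sided derivatives of $r$ therefore exist, and letting $h\to0$ in
(\ref{support}) gives $r'_+(\rho)\le\lambda^*\le r'_-(\rho)$. This holds for
every limit point $\lambda^*$ of the bounded quantities $\lambda(S)$, which
proves the proposition.

\section{Proof of Proposition \ref{kappa_prop}}\label{kappa_section}

We use three upper bounds for $r$. The first two are essentially in
\cite{croot_long}, and the third is the consequence of Behrend's construction
used in \cite{croot}. Short proofs are included in section \ref{lemma_section}.

\begin{lemma}\label{r_lemma}
{\rm(a)} $r(\rho\sigma)\le r(\rho)r(\sigma)$ for $0<\rho,\sigma\le1$.

{\rm(b)} $r(1-\tau)\le(1-\tau)^3(1-\tau^2/4)$ for $0<\tau\le1/4$.

{\rm(c)} There is an absolute constant $c_0>0$ such that
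$r(\sigma)\le\exp(-c_0\log^2\sigma)$ for $0<\sigma\le1/2$.
\end{lemma}

Let $u(\rho)=r(\rho)/\rho^3$. By Theorem \ref{km_theorem} and Proposition
\ref{slope_prop}, $u$ is positive and locally Lipschitz, with right derivative
\begin{equation}\label{u_derivative}
u'_+(\rho)\ =\ \frac{r'_+(\rho)}{\rho^3}-\frac{3r(\rho)}{\rho^4}\ =\
(\kappa(\rho)-3)\frac{u(\rho)}\rho.
\end{equation}
Parts (a) and (b) of the lemma give
\begin{equation}\label{u_growth}
u(\rho)-u((1-\tau)\rho)\ \ge\ \frac{\tau^2}4\,u(\rho)\qquad(0<\tau\le1/4).
\end{equation}
So $u$ is increasing. Hence $u'_+\ge0$ and $\kappa\ge3$ everywhere.

The function $r'_+(\rho)-32\rho$ is monotone and $r$ is Lipschitz. By Lebesgue's
theorem and (\ref{u_derivative}), $u'_+$ is therefore differentiable almost
everywhere. Let $\rho$ be a point where it is differentiable, and suppose that
$\kappa(\rho)=3$. Then the non-negative function $u'_+$ vanishes at $\rho$, so
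its derivative there is $0$. Thus $u'_+(x)=o(|x-\rho|)$ as $x\to\rho$, and
$$
u(\rho)-u((1-\tau)\rho)\ =\ \int_{(1-\tau)\rho}^\rho u'_+(x)\,dx\ =\ o(\tau^2)
\qquad(\tau\to0).
$$
This contradicts (\ref{u_growth}), and so proves (a).

For (b), the function $\log r$ is Lipschitz on $[\sigma\rho_0,\rho_0]$, so parts
(a) and (c) of the lemma give
$$
\int_{\sigma\rho_0}^{\rho_0}\kappa(\rho)\,\frac{d\rho}\rho\ =\
\log\frac{r(\rho_0)}{r(\sigma\rho_0)}\ \ge\ \log\frac1{r(\sigma)}\ \ge\
c_0\log^2\sigma.
$$
The measure $d\rho/\rho$ gives this interval mass $|\log\sigma|$. Hence
$\kappa>c_0|\log\sigma|/2$ at some interior point. The right derivative of a
concave function is continuous from the right, so the same is true of $\kappa$.
The inequality therefore persists on an interval to the right of that point.

\section{Proof of Proposition \ref{gain_prop}}\label{gain_section}

We perturb $g$ by a random function which has no correlation along any proper
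part of a progression, and negative correlation along the whole of it.

\begin{lemma}\label{sign_lemma}
Let $k$ and $q$ be as in Proposition \ref{gain_prop}. There are a constant
$0<c_k<1$ depending only on $k$, with $c_3=1/27$, a set $Y\subseteq G$ with
$|Y|\le6$, and a random function $\psi:G\to[-1,1]$, with the following
properties. For all $x$ we have $\Ex\psi(x)=0$. For all $x$, all $y\notin Y$ and
all non-empty $I\subseteq\{0,\dots,k-1\}$,
$$
\Ex\prod_{i\in I}\psi(x+iy)\ =\
\begin{cases}-c_k,&\text{if }|I|=k,\\ 0,&\text{if }|I|<k.\end{cases}
$$
\end{lemma}

We also need a standard passage from functions to sets.

\begin{lemma}\label{rounding_lemma}
Let $k\ge3$ and $q\ge1$. Let $h:G\to[0,1]$ be a random function whose mean
$\av h$ has expectation at least $\rho$ and variance at most $6/q$. Then
$$
r_{k,q}(\rho)\ \le\ \Ex\Lambda_k(h)+2k^2q^{-1/2}.
$$
\end{lemma}

Put $h=g+w\psi$, which takes values in $[0,1]$. Its mean has expectation
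$\av g\ge\rho$. By the case $I=\{0,1\}$ of Lemma \ref{sign_lemma}, the values
$\psi(x)$ and $\psi(x+y)$ are uncorrelated unless $y\in Y$. So $\av h$ has
variance at most $6/q$.

For $y\notin Y$, expanding the product gives
$$
\Ex\prod_{i=0}^{k-1}h(x+iy)\ =\
\prod_{i=0}^{k-1}g(x+iy)-c_k\prod_{i=0}^{k-1}w(x+iy).
$$
For $y\in Y$ the left side is at most $1$, and the right side is non-negative
because $w\le g$. Therefore
$$
\Ex\Lambda_k(h)\ \le\ \Lambda_k(g)-c_k\Lambda_k(w)+\frac6q.
$$
The proposition follows from Lemma \ref{rounding_lemma}, since
$6/q\le k^2q^{-1/2}$.

\section{Technical Lemmas}\label{lemma_section}

\noindent{\bf Proof of Lemma \ref{F_lemma}.}
Write $f=1_S$. For uniform $x,y\in G$, any two of $x$, $x+y$, $x+2y$ are
independent and uniform. Expand $\Lambda_3(f+g)$ into eight terms. The term
without $g$ is $\mu_q(S)$, and the three terms with one factor $g$ add up to
$\av(Fg)$. Each of the other four terms has at least two factors $g$, and so is
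at most $(\av|g|)^2$ in absolute value. This proves (a).

For (b), change the six factors in the definition of $F(x)$ one at a time. Each
change costs at most $\av_y|f(x+t+iy)-f(x+iy)|$ for some $i\in\{\pm1,\pm2\}$, and
this average equals $|S\sd(S+t)|/q$.

For (c), choose $x\in S$ with $F(x)=\lambda(S)$, and apply (a) with
$g=1_{\{z\}}-1_{\{x\}}$. Replacing $x$ by $z$ cannot lower $\mu_q(S)$, so
$0\le(F(z)-F(x))/q+16/q^2$.
\bigskip

\noindent{\bf Proof of Lemma \ref{rounding_lemma}.}
Given $h$, form a set $T$ by including each $x$ independently with probability
$h(x)$. The terms of a $k$-term progression with difference $y$ are distinct
unless $jy=0$ for some $1\le j<k$, and there are at most $k^2/2$ such $y$. Hence
$\Ex\mu_{k,q}(T)\le\Ex\Lambda_k(h)+k^2/(2q)$.

The density of $T$ has expectation at least $\rho$, and variance at most
$6/q+1/(4q)=25/(4q)$. So the expected number of elements that must be added to
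$T$ to bring its size up to at least $\rho q$ is at most $1+\frac52\sqrt q$. Each
added element raises $\mu_{k,q}$ by at most $k/q$. The total error is at most
$$
\frac{k^2}{2q}+\frac kq+\frac{5k}{2\sqrt q}\ \le\ \frac{2k^2}{\sqrt q}.
$$
\bigskip

\noindent{\bf Proof of Lemma \ref{r_lemma}.}
Let $q$ be a large prime.

(a) Let $S$ and $T$ be critical for the densities $\rho$ and $\sigma$. Put
$h(x)=1_S(x)1_T(ax+a')$, with $a,a'\in G$ independent and uniform. The values
$ax+a'$ are uniform and pairwise independent. So $\av h$ has expectation at least
$\rho\sigma$ and variance at most $1/q$. A progression with non-zero difference
is mapped to a uniformly random progression, so
$\Ex\Lambda_3(h)\le\mu_q(S)\mu_q(T)+1/q$. Now apply Lemma \ref{rounding_lemma}
and let $q\to\infty$.

(b) Let $J=\{1,\dots,\lfloor\tau q\rfloor\}$ and $\beta=|J|/q$. Any two elements
of $J$ of the same parity are the ends of a progression in $J$, so
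$\mu_q(J)\ge\beta^2/2$. By inclusion and exclusion,
$\mu_q(G\setminus J)=1-3\beta+3\beta^2-\mu_q(J)$. Hence
$$
r(1-\tau)\ \le\ (1-\tau)^3+\tau^3-\frac{\tau^2}2\ \le\
(1-\tau)^3-\frac{\tau^2}4,
$$
which implies (b).

(c) Lemma \ref{rounding_lemma}, applied to a constant function, gives
$r(\sigma)\le\sigma^3$. So we may assume that $\sigma$ is small. Behrend
\cite{behrend} constructed sets $A\subseteq\{1,\dots,m\}$ with no non-trivial
$3$-term progression and with $|A|\ge m\exp(-O(\sqrt{\log m}))$. If
$m=\lfloor\exp(c_0\log^2\sigma)\rfloor$ and $c_0$ is small enough, then
$|A|>4\sigma m$.

Let $T$ be the set of integers in $[1,q/2)$ that are congruent modulo $2m$ to an
element of $A$. Its density in $G$ tends to $|A|/(4m)>\sigma$. A solution of
$x_1+x_3\equiv2x_2\pmod q$ in $T$ is a solution in the integers. Its residues
$a_i\in A$ satisfy $a_1+a_3\equiv2a_2\pmod{2m}$, hence $a_1+a_3=2a_2$, and hence
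$a_1=a_3$. So $x_1\equiv x_3\pmod{2m}$, and $T$ has at most $q(q/(2m)+1)$
progressions. Thus $r(\sigma)\le1/(2m)\le\exp(-c_0\log^2\sigma)$.
\bigskip

\noindent{\bf Proof of Lemma \ref{sign_lemma}.}
Let $\theta\in{\mathbb R}/\Z$ and $a\in G$ be independent and uniform, and put
$z(x)=\theta+ax/q$.

First let $k=3$. Let $Y$ be the set of elements of $G$ of order at most $4$, so
that $|Y|\le6$. Define
$$
\psi(x)\ =\ \frac{2\cos2\pi z(x)-\cos4\pi z(x)}3\ =\
\sum_{n=\pm1,\pm2}\alpha_n\,e(nz(x)),
$$
where $\alpha_{\pm1}=1/3$ and $\alpha_{\pm2}=-1/6$. Averaging over $\theta$ gives
$\Ex\psi(x)=0$. The product over $I$ expands into multiples of
$e(\sum_in_iz(x+iy))$, where $n_i\in\{\pm1,\pm2\}$ for $i\in I$ and $n_i=0$
otherwise. Such an exponential has expectation $1$ if
$$
n_0+n_1+n_2=0\qquad\text{and}\qquad(n_2-n_0)y\equiv0\pmod q,
$$
and expectation $0$ otherwise. For $y\notin Y$ these conditions force $n_0=n_2$
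and $n_1=-2n_0$, so $(n_0,n_1,n_2)=\pm(1,-2,1)$. Thus the expectation vanishes
unless $|I|=3$, and in that case it is $2(1/3)^2(-1/6)=-1/27$.

Now let $k\ge4$, let $q$ be a large prime, and let $Y=\{0\}$. We multiply
polynomial phases by weights whose count of progressions is negative, an idea
taken from a construction of W. T. Gowers \cite{gowers_uniform} for $k=4$. Put
$$
\gamma_i=(-1)^i\binom{k-1}i,\qquad{\cal N}=\{|\gamma_i|:0\le i<k\},\qquad
M=\max{\cal N}.
$$
Let $P$ be a uniformly random polynomial over $G$ of degree at most $k-2$,
independent of $\theta$ and $a$. Define
$$
\psi(x)\ =\ \frac1k\sum_{n\in{\cal N}}s_n(x)\cos\frac{2\pi nP(x)}q,
$$
where the functions $s_n:G\to[-1,1]$ depend only on $\theta$ and $a$, and are
chosen below. Since $P(x)$ is uniform, $\Ex\psi(x)=0$.

For $y\neq0$, the linear map $P\mapsto(P(x+iy))_{0\le i<k}$ is injective. Its
image lies in the hyperplane $\sum_i\gamma_ip_i=0$ of $G^k$, because the
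$(k-1)$st differences of $P$ vanish. Counting dimensions, the image is the whole
hyperplane. So $e(\sum_in_iP(x+iy)/q)$ has expectation $1$ if
$n_i\equiv n_0\gamma_i\pmod q$ for all $i$, and expectation $0$ otherwise. When
all $|n_i|\le M$ and $q>M^2+M$, these congruences are equalities, and they force
$|n_0|\le1$. The only non-zero solutions are therefore $(n_i)=\pm(\gamma_i)$,
which have no zero coordinate. It follows that the average over $P$ of
$\prod_{i\in I}\psi(x+iy)$ is $0$ if $|I|<k$, and is
$$
2(2k)^{-k}\,W,\qquad\text{where }W=\prod_{i=0}^{k-1}s_{|\gamma_i|}(x+iy),
$$
if $|I|=k$.

If $k$ is odd, take every $s_n$ equal to $-1$. Then $W=-1$, and
$c_k=2(2k)^{-k}$.

If $k$ is even, take $s_1(x)=\cos2\pi z(x)$ and $s_{k-1}(x)=\sin2\pi z(x)$, and
take $s_n=1$ for all other $n$. We have $|\gamma_i|=1$ just for $i=0,k-1$, and
$|\gamma_i|=k-1$ just for $i=1,k-2$. Write $\omega=2\pi ay/q$ and
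$\phi=4\pi z(x)+(k-1)\omega$. Then
$$
W\ =\ \frac14\big(\cos\phi+\cos(k-1)\omega\big)
\big(\cos(k-3)\omega-\cos\phi\big).
$$
The average of $W$ over $\theta$ is
$$
\frac18\big(\cos2\omega+\cos(2k-4)\omega-1\big).
$$
For $q>2k$ both cosines average to $0$ over $a$. So $\Ex W=-1/8$, and
$c_k=(2k)^{-k}/4$.
\bigskip

\noindent{\bf Proof of Lemma \ref{partition_lemma}.}
This is a standard energy increment argument, based on the following three
results. We use the terminology of \cite{gt} for Gowers norms and nilsequences.

\begin{itemize}
\item[(i)] (Generalized von Neumann inequality \cite{gowers}.) If $q\ge k$ is
prime and $f,g:G\to[0,1]$, then
$|\Lambda_k(f)-\Lambda_k(g)|\le k\|f-g\|_{U^{k-1}(G)}$.

\item[(ii)] (B. Green, T. Tao and T. Ziegler \cite{gtz}.) For $\delta>0$ there
are $M,c>0$, depending only on $k$ and $\delta$, with the following property. If
$h:\{1,\dots,q\}\to[-1,1]$ has $\|h\|_{U^{k-1}[q]}\ge\delta$, then
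$|\av(h\Phi)|\ge c$ for some polynomial nilsequence $\Phi$ with $|\Phi|\le1$, of
degree at most $k-2$ and complexity at most $M$.

\item[(iii)] (B. Green and T. Tao \cite[Theorem 1.1]{gt}.) There are
$0<c',\gamma\le1$, depending only on $k$, $M$ and $c$, with the following
property. For any such $\Phi$, every finite progression $P\subseteq\Z$ can be
partitioned into progressions of length at least $c'|P|^\gamma$, on each of which
the values of $\Phi$ have diameter at most $c/2$.
\end{itemize}

Take $\delta=\eta/(3k)$. Start with a partition of $\{1,\dots,q\}$ into three
intervals, of lengths between $q/4$ and $q/2$. Suppose that ${\cal P}$ is a
partition into progressions which refines this one, and that
$|\Lambda_k(f)-\Lambda_k(f_{\cal P})|>\eta$. By (i) and the triangle inequality,
for one of the three intervals $J$ the function $h=(f-f_{\cal P})1_J$ has
$\|h\|_{U^{k-1}(G)}\ge\delta$.

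Since $|J|\le q/2$, the parallelepipeds modulo $q$ with vertices in $J$ are the
same as the integer parallelepipeds with vertices in $J$. Also, the number of
integer parallelepipeds of dimension $k-1$ in $\{1,\dots,q\}$ is at most $q^k$,
which is the number in $G$. So $\|h\|_{U^{k-1}[q]}\ge\delta$.

Take $\Phi$ from (ii), and subdivide every part of ${\cal P}$ by (iii) to obtain
a partition ${\cal P}'$. Replacing $\Phi$ on each new part by one of its values
there, we get
$$
c\ \le\ \av|h_{{\cal P}'}|+\frac c2\ \le\
\av|f_{{\cal P}'}-f_{\cal P}|+\frac c2.
$$
By orthogonality and Cauchy's inequality,
$$
\av f_{{\cal P}'}^2-\av f_{\cal P}^2\ =\ \av(f_{{\cal P}'}-f_{\cal P})^2\ \ge\
\frac{c^2}4.
$$
As $0\le\av f_{\cal P}^2\le1$, the process stops after at most
$n=\lceil4/c^2\rceil$ steps. At that point
$|\Lambda_k(f)-\Lambda_k(f_{\cal P})|\le\eta$, and every part has length at least
$(c')^n(q/4)^{\gamma^n}$. The lemma follows with $d=\gamma^n/2$.

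\begin{thebibliography}{99}

\bibitem{behrend} F. A. Behrend, {\it On sets of integers which contain no three
terms in arithmetical progression}, Proc. Nat. Acad. Sci. U.S.A. {\bf 32} (1946),
331--332.

\bibitem{bs} T. F. Bloom and O. Sisask, {\it An improvement to the Kelley--Meka
bounds on three-term arithmetic progressions}, arXiv:2309.02353.

\bibitem{croot} E. Croot, {\it A structure theorem for positive density sets
having the minimal number of 3-term arithmetic progressions},
arXiv:math/0305318.

\bibitem{croot_long} E. Croot, {\it Long arithmetic progressions in critical
sets}, J. Combin. Theory Ser. A {\bf 113} (2006), 53--66.

\bibitem{croot_critical} E. Croot, {\it The structure of critical sets for
${\mathbb F}_p$ arithmetic progressions}, arXiv:0712.1611.

\bibitem{croot_limit} E. Croot, {\it The minimal number of three-term arithmetic
progressions modulo a prime converges to a limit}, Canad. Math. Bull. {\bf 51}
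(2008), 47--56.

\bibitem{croot_ff} E. Croot, {\it On the structure of sets with few three-term
arithmetic progressions}, Electron. J. Combin. {\bf 17} (2010), R128.

\bibitem{gowers} W. T. Gowers, {\it A new proof of Szemer\'edi's theorem}, Geom.
Funct. Anal. {\bf 11} (2001), 465--588.

\bibitem{gowers_uniform} W. T. Gowers, {\it A uniform set with fewer than
expected arithmetic progressions of length 4}, arXiv:2004.07598.

\bibitem{gs} B. Green and O. Sisask, {\it On the maximal number of three-term
arithmetic progressions in subsets of $\Z/p\Z$}, Bull. London Math. Soc. {\bf 40}
(2008), 945--955.

\bibitem{gt} B. Green and T. Tao, {\it Yet another proof of Szemer\'edi's
theorem}, in An Irregular Mind, Bolyai Soc. Math. Stud. {\bf 21} (2010);
arXiv:1002.2254.

\bibitem{gtz} B. Green, T. Tao and T. Ziegler, {\it An inverse theorem for the
Gowers $U^{s+1}[N]$-norm}, Ann. of Math. {\bf 176} (2012), 1231--1372.

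\bibitem{km} Z. Kelley and R. Meka, {\it Strong bounds for 3-progressions}, Proc.
64th IEEE Symposium on Foundations of Computer Science (2023), 933--973.

\bibitem{raghavan} R. Raghavan, {\it Improved bounds for 3-progressions},
arXiv:2603.27045.

\bibitem{roth} K. F. Roth, {\it On certain sets of integers}, J. London Math.
Soc. {\bf 28} (1953), 104--109.

\bibitem{szemeredi} E. Szemer\'edi, {\it On sets of integers containing no $k$
elements in arithmetic progression}, Acta Arith. {\bf 27} (1975), 199--245.

\bibitem{varnavides} P. Varnavides, {\it On certain sets of positive density}, J.
London Math. Soc. {\bf 34} (1959), 358--360.

\end{thebibliography}

\end{document}
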